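\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Ko}{\mathcal K^n_o}
\newcommand{\Cp}{{\rm C}_{\mathfrak p}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Firey's problem for electrostatic $\mathfrak p$-capacity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract} Convex bodies with uniform $L_p$ $\p$-capacitary measure are studied for $p<1$. For Newtonian capacity in $\R^n$, $n\ge3$, an origin-symmetric solution is shown to be a ball whenever $p>2-n$, and this bound is sharp. For $0\le p<1$ the same conclusion is proved for every $1<\p<n$. In the logarithmic case $p=0$ the symmetry assumption is removed in all sufficiently high dimensions, which gives a capacitary counterpart of Firey's conjecture.
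\end{minipage}
\end{center}

\section{\bf Introduction}

We work in $\R^n$ with $n\ge3$. By a \emph{convex body} we mean a compact convex set with interior points, and $\Ko$ is the class of those having the origin as an interior point. A measure on the unit sphere $\Sp$ is called \emph{uniform} if it is a multiple of spherical Lebesgue measure.

For $p\ge1$, uniqueness in an $L_p$ Minkowski problem comes from a Brunn--Minkowski inequality. For $p<1$ that argument breaks down, and the first question to decide is whether balls are the only solutions for uniform data.

\subsection{Cone-volume measure and Firey's problem}

The logarithmic Minkowski problem prescribes the cone-volume measure of a convex body; for even measures, existence was settled in \cite{BLYZ}. Firey \cite{Firey} met the uniform case in his model of worn stones. He showed that an origin-symmetric solution is a ball, and conjectured that symmetry is not needed. Andrews \cite{Andrews} proved this in $\R^3$. Brendle, Choi and Daskalopoulos \cite{BCD} proved it in all dimensions, and for the $L_p$ surface area measure in the whole range $p>-n$. Other proofs are due to Saroglou \cite{Saroglou} and to Ivaki and Milman \cite{IM}.

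For torsional rigidity and the first Dirichlet eigenvalue, the symmetric Firey problem was treated by Crasta and Fragal\`a \cite{CF}. Starting from the recent proof of the logarithmic Brunn--Minkowski inequality \cite{OpenAI}, Liu, Lu and Sun \cite{LLS} obtained uniqueness of symmetric solutions for these functionals and all even data.

\subsection{$L_p$ $\p$-capacitary measure and the logarithmic Minkowski problem for capacity}

Let $1<\p<n$. The $\p$-capacity of a convex body $K$ is
\[
\Cp(K)=\inf\Big\{\int_{\R^n}|\nabla v|^{\p}dx:\ v\in C_c^\infty(\R^n),\ v\ge1\text{ on }K\Big\}.
\]
Let $u$ be the equilibrium potential of $K$. The \emph{$\p$-capacitary measure} $\mu_\p(K,\cdot)$ is the image of $|\nabla u|^{\p}\,d\mathcal H^{n-1}|_{\partial K}$ under the Gauss map. Its Minkowski problem was solved by Jerison \cite{Jerison} for $\p=2$, and in \cite{CNSXYZ,AGHLV} for the other exponents. Uniqueness rests on the Brunn--Minkowski inequality for capacity \cite{Borell,CJL,CS}.

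Zou and Xiong \cite{ZX} introduced the \emph{$L_p$ $\p$-capacitary measure}
\[
d\mu_{p,\p}(K,\cdot)=h_K^{1-p}\,d\mu_\p(K,\cdot),\qquad K\in\Ko,
\]
where $h_K$ is the support function. They proved existence and uniqueness for $p>1$, and posed the logarithmic case $p=0$ as an open problem. Existence results for polytopes and $0\le p<1$ appear in \cite{XXX,XX}; see also \cite{Hu} for inequalities in this range. We are not aware of a global uniqueness theorem for any $p<1$.

The route of \cite{LLS} is not available here, because the logarithmic Brunn--Minkowski inequality is false for capacity. In $\R^3$, the boxes with half-sides $(R,1,1)$ and $(1,R,1)$ have Newtonian capacity of order $R/\log R$ for large $R$. Their logarithmic mean lies in the box with half-sides $(\sqrt R,\sqrt R,1)$, whose capacity is $O(\sqrt R)$. So the uniform case needs a separate argument.

\vskip 8pt\noindent{\bf Firey's problem for $\p$-capacity.} \emph{If $p<1$ and $\mu_{p,\p}(K,\cdot)$ is uniform, must $K$ be a ball centered at the origin?}
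\vskip 8pt

For smooth bodies this asks for all solutions of the nonlocal Monge--Amp\`ere equation
\begin{equation}\label{MA}
h^{1-p}\,|\nabla u|^{\p}\,\det(\nabla^2h+hI)=\text{constant}\quad\text{on }\Sp,
\end{equation}
where $\nabla u$ is evaluated at the boundary point with the given normal.

\subsection{Main results}

No smoothness is assumed in the theorems below. We say that $K\in\Ko$ satisfies \emph{condition} (S) if the origin is the only vector fixed by the group $\{O\in{\rm O}(n):OK=K\}$. All origin-symmetric bodies satisfy (S), and so does a regular simplex centered at the origin.

\begin{theorem}\label{T1}
Suppose $n\ge3$ and $2-n<p<1$. If $K\in\Ko$ satisfies {\rm(S)} and $\mu_{p,2}(K,\cdot)$ is uniform, then $K$ is a ball centered at the origin. The conclusion fails for $p=2-n$.
\end{theorem}

Thus, under (S), the exponent $2-n$ plays for Newtonian capacity the role that $-n$ plays for volume in \cite{BCD}. The next theorem covers the logarithmic case for every $\p$.

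\begin{theorem}\label{T2}
Suppose $n\ge3$, $1<\p<n$ and $0\le p<1$. If $K\in\Ko$ satisfies {\rm(S)} and $\mu_{p,\p}(K,\cdot)$ is uniform, then $K$ is a ball centered at the origin.
\end{theorem}

The last theorem assumes no symmetry.

\begin{theorem}\label{T3}
For every $\p>1$ there is $n_0=n_0(\p)$ with the following property. If $n\ge n_0$, $K\in\Ko$ and $\mu_{0,\p}(K,\cdot)$ is uniform, then $K$ is a ball centered at the origin.
\end{theorem}

We do not compute $n_0$, and we do not settle the problem without symmetry in low dimensions.

Theorem \ref{T1} comes from a monotonicity formula along the level sets of $u$. Its main ingredient is a weighted Poincar\'e inequality, obtained by averaging the local Brunn--Minkowski inequality over the polars of all parallel bodies. The case $\p\ge2$ of Theorem \ref{T2} follows the pattern of the Blaschke--Santal\'o argument in \cite{Firey,CF}. For Theorem \ref{T3} we first show that a solution is close to a ball in $H^1$. That step combines radial averaging, as in Bandle and Marcus \cite{BM}, with the projective variations behind \cite{IM}. We then bound negative moments of $h_K$, using that the origin is the entropy point of $K$ in the sense of Guan and Ni \cite{GN}.

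Section 2 fixes notation and lists the known results we need. Section 3 contains two inequalities for $\mu_{0,\p}$. Theorems \ref{T1} and \ref{T2} are proved in Section 4. Section 5 gives the estimates from which Theorem \ref{T3} is deduced in Section 6.

\section{\bf Preliminaries}

\subsection{Basics of convex bodies}

Our general reference is \cite{Schneider}. Let $d\xi$ be the uniform \emph{probability} measure on $\Sp$, and write $|\omega|$ for the measure of $\omega\subset\Sp$. Integrals with no domain are over $\Sp$, and with respect to $d\xi$ unless another measure is shown. For $f>0$ put $M_a(f)=(\int f^a)^{1/a}$ and $M_0(f)=\exp\int\log f$. Let $\omega_n$ be the volume of the unit ball $B$, and let $\vr(K)=(V(K)/\omega_n)^{1/n}$ be the volume radius.

Let $K\in\Ko$ and $h=h_K$. The polar body is $K^*$, and $\|\cdot\|_K=h_{K^*}$. For almost every $\xi$ there is exactly one point of $\partial K$ with outer normal $\xi$, namely
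\[
x=x_K(\xi)=h(\xi)\xi+\nabla h(\xi),
\]
where $\nabla$ is the spherical gradient. Since $\int\nabla f=(n-1)\int f\xi$ for Lipschitz $f$, each $F\in C^1(0,\infty)$ satisfies
\begin{equation}\label{parts}
\int F'(h)\,x=\int\big((n-1)F(h)+hF'(h)\big)\,\xi .
\end{equation}

If $z$ is the Santal\'o point of $K$, the Blaschke--Santal\'o inequality reads
\begin{equation}\label{BS}
M_{-n}(h_{K-z})\ge\vr(K).
\end{equation}
Under (S) we have $z=0$.

We say $K$ is of class $C^\infty_+$ if $\partial K$ is smooth with positive curvature. Then $b=\nabla^2h+hI$ is positive definite, and $\int h\det b=\vr(K)^n$. For such $K\in\Ko$ and smooth $\chi$ with $\int\chi h^{-n}=0$,
\begin{equation}\label{Poin}
\int h^{1-n}\,b^{-1}(\nabla\chi,\nabla\chi)\ge(n-1)\int\chi^2h^{-n}.
\end{equation}
This is the local Brunn--Minkowski inequality for $K^*$; see \cite{KM}. It is also the Brascamp--Lieb variance inequality \cite{BL} for the density $e^{-h^2/2}$ on $\R^n$, applied to $h\chi$ with $\chi$ extended $0$-homogeneously. Indeed, if $\mathbb E$ is the mean with respect to $h^{-n}d\xi$, the variance equals $n\,\mathbb E\chi^2$ and the Brascamp--Lieb bound equals $\mathbb E[\chi^2+h\,b^{-1}(\nabla\chi,\nabla\chi)]$.

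\subsection{Basics of $\p$-capacity}

Throughout,
\[
q=n-\p,\qquad \tau=\frac{\p}{\p-1},\qquad \beta=\frac{n-\p}{\p-1},\qquad r(K)=\Big(\frac{\Cp(K)}{\Cp(B)}\Big)^{1/q},
\]
where $\Cp(B)=n\omega_n\beta^{\p-1}$. The isocapacitary inequality states that $r(K)\ge\vr(K)$ \cite{Mazya}.

The following facts are in \cite{CNSXYZ} and are summarized in \cite{ZX}. The measure $\mu_\p(K,\cdot)$ has centroid at the origin and is weakly continuous in $K$. For $K\in\Ko$,
\[
\bar\mu_K=\frac{\mu_{0,\p}(K,\cdot)}{\beta\,\Cp(K)}
\]
is a probability measure, unchanged by dilations of $K$. If $K_t$ are convex bodies with $h_{K_t}=h_K(1+tf)+o(t)$ uniformly and $f$ is continuous, Hadamard's formula gives
\begin{equation}\label{Had}
\frac{d}{dt}\Big|_{t=0^+}\Cp(K_t)=q\,\Cp(K)\int f\,d\bar\mu_K .
\end{equation}
The capacitary Minkowski inequality takes the form
\begin{equation}\label{Mink}
\int\frac{h_L}{h_K}\,d\bar\mu_K\ge\frac{r(L)}{r(K)},\qquad K,L\in\Ko .
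\end{equation}
Note that $\mu_{p,\p}(K,\cdot)$ is uniform exactly when
\begin{equation}\label{eqn}
d\bar\mu_K=h_K^p\,d\xi\Big/\int h_K^p .
\end{equation}

The potential $u$ is continuous, equals $1$ on $K$, is $\p$-harmonic off $K$, and tends to $0$ at infinity. Off $K$ it is smooth with $\nabla u\ne0$. For $0<s<1$ the set $\{u\ge s\}$ is a convex body of class $C^\infty_+$ \cite{Lewis,CS}, with capacity $s^{1-\p}\Cp(K)$. If $K$ is of class $C^\infty_+$, then $\Cp(K)=\int_{\partial K}|\nabla u|^{\p-1}d\mathcal H^{n-1}$.

\section{\bf Two inequalities for the measure $\mu_{0,\p}(K,\cdot)$}

\begin{lemma}\label{holder}
If $K\in\Ko$, then $\int h_K^{-\tau}\,d\bar\mu_K\ge\vr(K)^{-\tau}$.
\end{lemma}

\begin{proof}
By weak continuity we may assume that $K$ is of class $C^\infty_+$. Evaluate $h_K$ at the outer normal of $\partial K$. H\"older's inequality gives
\[
\Cp(K)=\int_{\partial K}|\nabla u|^{\p-1}\le\Big(\int_{\partial K}|\nabla u|^{\p}h_K^{1-\tau}\Big)^{1/\tau}\big(nV(K)\big)^{1/\p}.
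\]
Hence
\[
\int h_K^{-\tau}d\bar\mu_K\ge\frac1\beta\Big(\frac{\Cp(K)}{nV(K)}\Big)^{\frac1{\p-1}}=\Big(\frac{r(K)^q}{\vr(K)^n}\Big)^{\frac1{\p-1}},
\]
and $r(K)\ge\vr(K)$ finishes the proof.
\end{proof}

\begin{lemma}\label{radial}
Suppose $K,L\in\Ko$ and $\bar\mu_K$ is absolutely continuous. Then
\[
\int\|x_K\|_L^{-q}\,d\bar\mu_K\le\frac{\Cp(L)}{\Cp(K)} .
\]
\end{lemma}

\begin{proof}
First let $K$ and $L$ be of class $C^\infty_+$. Consider a function $U$ that equals $1$ on a star body and whose superlevel sets $\{U\ge s\}$, $0<s<1$, have radial functions $R(\xi,s)^{1/q}$, with $R$ smooth and $R_s<0$. In polar coordinates,
\[
\int_{\R^n}|\nabla U|^{\p}dx=\frac{n\omega_n}{q}\int_0^1\!\!\int\frac{(q^2R^2+|\nabla R|^2)^{\p/2}}{|R_s|^{\p-1}}\,d\xi\,ds .
\]
The integrand is convex and $1$-homogeneous in $(R,\nabla R,R_s)$, so the right side is subadditive in $R$.

Let $R_K$ and $R_L$ correspond to the potentials of $K$ and $L$. The function $U$ corresponding to $R_K+tR_L$ tends to $0$ at infinity. It equals $1$ on the star body $K^t$ whose boundary consists of the points $(1+t\|x\|_L^{-q})^{1/q}x$, $x\in\partial K$. Therefore
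\[
\Cp(K^t)\le\Cp(K)+t\,\Cp(L).
\]
For small $t>0$ the body $K^t$ is convex, and $h_{K^t}=h_K(1+\frac tq\|x_K\|_L^{-q})+O(t^2)$. The claim now follows from \eqref{Had}.

In general, take bodies $K_j\to K$ and $L_j\to L$ of class $C^\infty_+$. Then $\bar\mu_{K_j}\to\bar\mu_K$ weakly. Moreover $x_{K_j}(\xi_j)\to x_K(\xi)$ whenever $\xi_j\to\xi$ and $h_K$ is differentiable at $\xi$, which holds for $\bar\mu_K$-almost every $\xi$. The integrands are uniformly bounded, so the integrals converge.
\end{proof}

\section{\bf Firey's problem under symmetry}

\subsection{A weighted Poincar\'e inequality}

For a positive definite $b$ and a smooth function $\varphi$ on $\Sp$, put
\[
Q(b,\varphi)=\varphi^2\tr b^{-1}+b^{-1}(\nabla\varphi,\nabla\varphi)=\sum_{l=1}^n b^{-1}\big(\nabla(\varphi\xi_l),\nabla(\varphi\xi_l)\big).
\]
The second equality uses $\sum_l\xi_l\nabla\xi_l=0$ and $\sum_l\nabla\xi_l\otimes\nabla\xi_l=I$.

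In the next two lemmas, $K\in\Ko$ is of class $C^\infty_+$ and $\varphi>0$ is smooth. Both are invariant under a subgroup $G$ of ${\rm O}(n)$ that fixes no nonzero vector. We write $h=h_K$, $b=\nabla^2h+hI$, and
\begin{equation}\label{lambda}
\lambda=\int h^{p-1}\varphi\Big/\int h^p .
\end{equation}

\begin{lemma}\label{key}
If $2-n<p<1$, then
\[
\int h^{p-1}Q(b,\varphi)\ge(1-p)\int h^{p-2}\varphi^2+(n-2+p)\,\lambda^2\int h^p ,
\]
and equality forces $K$ to be a ball centered at the origin.
\end{lemma}

\begin{proof}
Fix $\delta>0$. The body $K+\delta B$ has support function $h+\delta$, and its matrix of radii is $b+\delta I$. The vector $\int(\varphi+\lambda\delta)(h+\delta)^{-n}\xi$ is fixed by $G$, so it vanishes. Apply \eqref{Poin} for $K+\delta B$ to the functions $(\varphi+\lambda\delta)\xi_l$ and sum over $l$:
\begin{equation}\label{k1}
\int(h+\delta)^{1-n}\,Q(b+\delta I,\varphi+\lambda\delta)\ge(n-1)\int(\varphi+\lambda\delta)^2(h+\delta)^{-n}.
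\end{equation}
For each eigenvalue $b_i$ of $b$,
\[
\frac{\varphi^2}{b_i}+\lambda^2\delta-\frac{(\varphi+\lambda\delta)^2}{b_i+\delta}=\frac{\delta(\varphi-\lambda b_i)^2}{b_i(b_i+\delta)}\ge0 .
\]
Also $(b+\delta I)^{-1}<b^{-1}$. Hence
\begin{equation}\label{k2}
Q(b+\delta I,\varphi+\lambda\delta)\le Q(b,\varphi)+(n-1)\lambda^2\delta ,
\end{equation}
with equality only where $\lambda b=\varphi I$ and $\nabla\varphi=0$. Combining \eqref{k1} and \eqref{k2},
\begin{equation}\label{k3}
\int(h+\delta)^{1-n}Q(b,\varphi)\ge(n-1)\int\frac{\varphi^2+\delta(2\lambda\varphi-\lambda^2h)}{(h+\delta)^n}.
\end{equation}

Let $a=n-2+p\in(0,n-1)$, and let $\kappa$ be the value ${\rm B}(a,n-1-a)$ of Euler's beta function. Then
\[
\int_0^\infty\frac{\delta^{a-1}d\delta}{(h+\delta)^{n-1}}=\kappa h^{p-1},
\]
\[
\int_0^\infty\frac{\delta^{a-1}d\delta}{(h+\delta)^{n}}=\frac{1-p}{n-1}\,\kappa h^{p-2},\qquad
\int_0^\infty\frac{\delta^{a}\,d\delta}{(h+\delta)^{n}}=\frac{a}{n-1}\,\kappa h^{p-1}.
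\]
Integrate \eqref{k3} against $\delta^{a-1}d\delta$. Since $\int(2\lambda\varphi-\lambda^2h)h^{p-1}=\lambda^2\int h^p$, this is the stated inequality.

If equality holds, then \eqref{k2} is an equality on all of $\Sp$ for some $\delta$. So $b$ is a constant multiple of $I$ and $K$ is a ball. Its center is fixed by $G$.
\end{proof}

The following lemma is needed only for $\p<2$.

\begin{lemma}\label{extra}
If $0\le p<1$, then $\int h^{p-1}\varphi^2\tr b^{-1}\ge(n-1)\lambda^2\int h^p$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and $(n-1)/\tr b^{-1}\le(\det b)^{1/(n-1)}$, it suffices to show that $\int h^{p-1}(\det b)^{1/(n-1)}\le\int h^p$. Put $k=\frac{n-(n-1)p}{n-2}$. Since $n\ge3$, we have $0<k\le n$. By H\"older's inequality and \eqref{BS},
\[
\int h^{p-1}(\det b)^{\frac1{n-1}}\le\Big(\int h\det b\Big)^{\frac1{n-1}}\Big(\int h^{-k}\Big)^{\frac{n-2}{n-1}}\le\vr(K)^p\le\int h^p .\qedhere
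\]
\end{proof}

\subsection{Monotonicity along the level sets}

Let $K\in\Ko$ have potential $u$. For $t>0$ put $K_t=\{u\ge e^{-\beta t}\}$. Then $K_t\supset K$, $K_t\to K$ as $t\to0$, and $r(K_t)=e^tr(K)$. By the comparison principle, $e^{-t}K_t$ stays between two fixed balls centered at the origin.

Let $h=h_{K_t}$ and $\varphi=\partial_th>0$. The $\p$-Laplace equation becomes (cf.\ \cite{LS})
\begin{equation}\label{level}
\partial_t^2h+\beta\varphi=Q(b,\varphi)+\frac{2-\p}{\p-1}\,\varphi^2\tr b^{-1}.
\end{equation}
To check this, use the level $s=e^{-\beta t}$ as parameter. Along the outer normal $\nu$ we have $u_\nu=1/h_s$ and $\partial_\nu=h_s^{-1}(\partial_s-b^{-1}\nabla h_s\cdot\nabla)$. So the equation $(\p-1)u_{\nu\nu}+u_\nu\tr b^{-1}=0$ reads
\[
h_{ss}=b^{-1}(\nabla h_s,\nabla h_s)+\frac{h_s^2\tr b^{-1}}{\p-1},
\]
which is \eqref{level}.

\begin{theorem}\label{mono}
Suppose that either $\p=2$ and $2-n<p<1$, or $1<\p<2$ and $0\le p<1$. If $K\in\Ko$ satisfies {\rm(S)} and is not a ball centered at the origin, then there are $\varepsilon,t_0>0$ such that
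\[
\log M_p(h_{K_t})\le\log M_p(h_K)+(1-\varepsilon)t,\qquad 0<t<t_0 .
\]
\end{theorem}

\begin{proof}
Put $E(t)=\log M_p(h_{K_t})$. Then $E(t)-t$ is bounded, and $E'(t)=\lambda(t)>0$ is given by \eqref{lambda}. The bodies $K_t$ and the functions $\varphi$ inherit the symmetries of $K$. Differentiating once more,
\[
\lambda'=\frac{\int h^{p-1}\partial_t^2h-(1-p)\int h^{p-2}\varphi^2}{\int h^p}-p\lambda^2 .
\]
Insert \eqref{level}, and apply Lemma \ref{key} and, if $\p<2$, Lemma \ref{extra}. Since $n-2+(n-1)\frac{2-\p}{\p-1}=\beta$, we obtain
\begin{equation}\label{ode}
\lambda'\ge\beta\lambda(\lambda-1),
\end{equation}
with strict inequality unless $K_t$ is a ball centered at the origin.

If $\lambda(t_1)>1$ for some $t_1$, then $\lambda$ increases on $[t_1,\infty)$ and $E(t)-t$ is unbounded. So $\lambda\le1$ everywhere. Choose $t_0$ such that $K_{t_0}$ is not a ball centered at the origin. If $\lambda(t_0)=1$, then $\lambda'(t_0)=0$, contrary to the strictness of \eqref{ode}. Hence $\lambda(t_0)<1$.

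By \eqref{ode}, $(1-\lambda)'\le\beta(1-\lambda)$. So on $(0,t_0)$ we have $1-\lambda\ge\varepsilon:=(1-\lambda(t_0))e^{-\beta t_0}$. Integration completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Assume (S) and \eqref{eqn}.

First let $\p\le2$. The functions $y_t=h_{K_t}/h_K-1$ are nonnegative and tend to $0$ uniformly as $t\to0$. By \eqref{eqn}, the quotient $M_p(h_{K_t})/M_p(h_K)$ is the $p$-th mean of $1+y_t$ with respect to $\bar\mu_K$. Therefore, by \eqref{Mink},
\[
\log\frac{M_p(h_{K_t})}{M_p(h_K)}=(1+o(1))\int y_t\,d\bar\mu_K\ge(1+o(1))(e^t-1).
\]
By Theorem \ref{mono}, $K$ is a ball centered at the origin.

Next let $\p>2$ and $0\le p<1$, so that $-n<p-\tau<0$. Lemma \ref{holder} and \eqref{BS} give
\[
\int h_K^{p-\tau}\ge\vr(K)^{-\tau}\int h_K^p\ge\vr(K)^{p-\tau}\ge M_{-n}(h_K)^{p-\tau}.
\]
Thus $M_{p-\tau}(h_K)\le M_{-n}(h_K)$, which forces $h_K$ to be constant.

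Finally, let $K$ be an ellipsoid centered at the origin and $\p=2$. By Newton's theorem on homoeoids (see \cite{KL}), $|\nabla u|$ is proportional to $h$ on $\partial K$. Also $\det b$ is proportional to $h^{-n-1}$. So the left side of \eqref{MA} is proportional to $h^{2-n-p}$, which is constant when $p=2-n$.
\end{proof}

\section{\bf Estimates for solutions without symmetry}

In this section and the next, $\p>1$ is fixed, $n$ is large in terms of $\p$, and $c,C$ are positive constants depending only on $\p$. The body $K\in\Ko$ satisfies $d\bar\mu_K=d\xi$, and we write $h=h_K$ and $x=x_K$. Since $\mu_\p(K,\cdot)$ has centroid at the origin,
\begin{equation}\label{center}
\int\frac{\xi}{h}=0 .
\end{equation}
In this section $K$ is dilated so that $\int h=1$. Let $s=\int x\in K$ be the Steiner point. By \eqref{parts}, $s=n\int h\xi$.

\begin{lemma}\label{proj}
$q\int|x|^2-(q-1)|s|^2\le n\int h^2$.
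\end{lemma}

\begin{proof}
For small $\eta\in\R^n$ let $L=(K^*+\eta)^*$. On $\partial K$ we have $\|x\|_L=1+\eta\cdot x$. By \eqref{Mink} and Lemma \ref{radial},
\begin{align}
\int\frac{h_L}{h}&\ge\Big(\int(1+\eta\cdot x)^{-q}\Big)^{1/q}\notag\\
&=1-\eta\cdot s+\frac{q+1}2\int(\eta\cdot x)^2-\frac{q-1}2(\eta\cdot s)^2+o(|\eta|^2).\label{p1}
\end{align}
The number $\rho=1/h_L(\xi)$ solves $h(\rho\xi-\eta)=1$. Hence $\log(h_L/h)$ is uniformly $O(|\eta|)$, and equals $-\eta\cdot x+o(|\eta|)$ for almost every $\xi$. By dominated convergence,
\begin{equation}\label{p2}
\int\frac{h_L}h=1+\Lambda(\eta)+\frac12\int(\eta\cdot x)^2+o(|\eta|^2),\qquad \Lambda(\eta)=\int\log\frac{h_L}h .
\end{equation}
Polar coordinates give
\[
\Lambda(\eta)=\frac1{n\omega_n}\int_{\R^n\setminus K^*}\big(|y+\eta|^{-n}-|y|^{-n}\big)\,dy .
\]
So $\Lambda$ is smooth near $0$. Since $\Delta|y|^{-n}=2n|y|^{-n-2}$, we have $\Delta\Lambda(0)=n\int h^2$. Sum \eqref{p1} and \eqref{p2} over $\eta=\pm te_1,\dots,\pm te_n$, and compare the terms of order $t^2$.
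\end{proof}

\begin{lemma}\label{H1}
$\int(h-1)^2\le Cn^{-2}$ and $\int|x-\xi|^2\le Cn^{-1}$.
\end{lemma}

\begin{proof}
Write $h=1+\ell+\phi$ with $\ell=s\cdot\xi$. Then $\phi$ is orthogonal to constants and to linear functions, so $\int|\nabla\phi|^2\ge2n\int\phi^2$. Also
\[
\int|x|^2=1+|s|^2+\int(\phi^2+|\nabla\phi|^2),\qquad n\int h^2=n+|s|^2+n\int\phi^2 .
\]
Lemma \ref{proj} becomes $q\int|\nabla\phi|^2\le\p+\p\int\phi^2$. Hence $\int|\nabla\phi|^2\le C/n$ and $\int\phi^2\le C/n^2$.

To bound $\ell$, insert $1/h=2-h+(h-1)^2/h$ into $\int\ell/h=0$. Since $s\in K$, we have $\ell\le h$, and therefore
\[
\int\ell^2=\int\frac\ell h(h-1)^2\le\int_{\{\ell>0\}}(\ell+\phi)^2 .
\]
Thus $\|\ell\|_2\le2^{-1/2}\|\ell\|_2+\|\phi\|_2$, so $\|\ell\|_2\le4\|\phi\|_2$. The lemma follows, because $\int|\nabla\ell|^2=(n-1)\int\ell^2$ and $|x-\xi|^2=(h-1)^2+|\nabla h|^2$.
\end{proof}

Put $m(\delta)=|\{h\le\delta\}|$. The next proof is a simple form of an argument of Paouris and Valettas \cite{PV}.

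\begin{lemma}\label{top}
$m(1/2)\le e^{-c\sqrt n}$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^n$, and let $F(t)=\mathbb P(h(Z)\le t)$. By Pr\'ekopa's theorem, $F$ is log-concave. The mean of $h(Z)$ is $a=\mathbb E|Z|\ge\sqrt{n-1}$. By the Gaussian Poincar\'e inequality and Lemma \ref{H1}, its variance is at most $\int|x|^2\le4$.

Chebyshev's inequality gives $F(a-4)\le1/4$ and $F(a+4)\ge3/4$. By log-concavity, $F(t)\le3^{-(a-4-t)/8}$ for $t\le a-4$. Finally,
\[
F\big(\tfrac34\sqrt n\big)\ge m(1/2)\,\mathbb P\big(|Z|\le\tfrac32\sqrt n\big)\ge\tfrac12m(1/2).\qedhere
\]
\end{proof}

The last two lemmas do not prevent the origin from being very close to a vertex of $K$, where negative powers of $h$ would be large. To control these powers we use \eqref{center} at every scale.

\begin{lemma}\label{neg}
$\int h^{-20(\tau+1)}\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $A=\{1/2\le h\le2\}$, so that $|A|\ge1/2$ by Lemma \ref{H1}. Define a seminorm on $\R^n$ by
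\[
N(e)=\min_{t\in\R}\int_A|x\cdot e-t|\,d\xi .
\]
We claim that
\begin{equation}\label{small}
|\{\xi\in\Sp:N(\xi)\le\varepsilon\}|\le(C\sqrt n\,\varepsilon)^{n/2},\qquad\varepsilon>0 .
\end{equation}
For a unit vector $e$, the variable $\sqrt n\,\xi\cdot e$ has density at most $1$. Hence $\int_A|\xi\cdot e-t|\ge1/(32\sqrt n)$ for all $t$. The quadratic form $e\mapsto\int((x-\xi)\cdot e)^2$ has trace at most $C/n$. So it is at most $|e|^2/(64^2n)$ on a subspace $E$ of codimension $k\le C$. Consequently $N(e)\ge|e|/(64\sqrt n)$ on $E$.

Each translate of $E$ therefore meets $\{N\le\varepsilon\}$ in a set of diameter at most $128\sqrt n\,\varepsilon$. The left side of \eqref{small} is at most
\[
\frac{V(B\cap\{N\le\varepsilon\})}{\omega_n}\le\frac{\omega_k\omega_{n-k}}{\omega_n}(128\sqrt n\,\varepsilon)^{n-k}.
\]
Since $\omega_k\omega_{n-k}\le2^{n/2}\omega_n$ and $k\le n/2$, this proves \eqref{small} when $128\sqrt n\,\varepsilon\le1$. Otherwise \eqref{small} is trivial.

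\emph{Step 2.} Let $0<\delta\le1/4$, and put
\[
w=h^{-2}\big(1-(\delta/h)^{n-2}\big)_+,\qquad W=\int w,\qquad\tilde x=\frac1W\int wx\in K .
\]
We claim that
\begin{equation}\label{spike}
\int_{\{h\le\delta/2\}}N(\xi)\,d\xi\le16\,W\delta\,m(\delta).
\end{equation}
Apply \eqref{parts} to the $C^1$ function
\[
F(t)=\frac1{(n-1)\delta}\ \ (t\le\delta),\qquad F(t)=\frac1{(n-2)t}-\frac{\delta^{n-2}}{(n-1)(n-2)t^{n-1}}\ \ (t>\delta).
\]
It satisfies $(n-1)F+tF'=\min(1/t,1/\delta)$ and $F'(h)=-w/(n-2)$. Put $\psi=(1/h-1/\delta)_+$. Then \eqref{parts} and \eqref{center} give
\[
\int\psi\,\xi=\frac{W}{n-2}\,\tilde x .
\]
In particular $\int\psi\,\tilde x\cdot\xi\ge0$. So the nonnegative function $\tilde h=h_{K-\tilde x}$ satisfies
\[
\int\psi\tilde h\le\int\psi h\le m(\delta).
\]
On $\{h\le\delta/2\}$ we have $\psi\ge1/\delta$. Moreover $w\ge1/8$ on $A$, so for each unit vector $e$,
\[
\tilde h(e)\ge\frac1W\int w\,\big((x-\tilde x)\cdot e\big)_+=\frac1{2W}\int w\,|(x-\tilde x)\cdot e|\ge\frac{N(e)}{16W}.
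\]
This proves \eqref{spike}.

\emph{Step 3.} Let $\gamma=20(\tau+1)+1$. We show by induction that
\[
m(2^{-j})\le2^{-j\gamma}\qquad\text{for all }j\ge1 ;
\]
the lemma then follows by summing over dyadic levels. If $2^{-j}\ge n^{-2}$, the bound follows from Lemma \ref{top}. Suppose it holds up to $j$, where $\delta=2^{-j}<2n^{-2}$. Then
\[
W\le\int_{\{h>\delta\}}h^{-2}\le4+\sum_{i=1}^{j-1}4^{i+1}2^{-i\gamma}\le8 .
\]
Take $\varepsilon=2^{\gamma+8}\delta$. By \eqref{small}, \eqref{spike} and Markov's inequality,
\[
m(\delta/2)\le(C\sqrt n\,\delta)^{n/2}+2^{-\gamma-1}m(\delta).
\]
For large $n$ we have $C\sqrt n\,\delta\le\delta^{1/2}$ and $\delta^{n/4}\le2^{-\gamma-1}\delta^\gamma$. Hence $m(\delta/2)\le(\delta/2)^\gamma$.
\end{proof}

\section{\bf Firey's problem without symmetry in high dimensions}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
\emph{Step 1. Normalization.} Let $\Phi(t)=(t^{-\tau}-1)/\tau+t-1$. Then $\Phi(t)\ge c\min\{(t-1)^2,|t-1|\}$ for all $t>0$. Also $\Phi(t)\le C(t-1)^2$ for $t\ge1/2$, and $\Phi(t)\le t^{-\tau}$ for $t\le1/2$.

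With $\int h=1$, Lemmas \ref{H1}, \ref{top} and \ref{neg} and the Cauchy--Schwarz inequality give $\int\Phi(h)\le Cn^{-2}$. That is, $\int h^{-\tau}=1+O(n^{-2})$. After a dilation by a factor $1+O(n^{-2})$, we may therefore assume
\begin{equation}\label{norm}
\int h^{-\tau}=1,\quad\int h\le1+\frac C{n^2},\quad\int(h-1)^2\le\frac C{n^2},\quad\int h^{-20(\tau+1)}\le C .
\end{equation}
Let $z$ be the Santal\'o point of $K$, and put $g=h_{K-z}$ and $\ell=g-h=-z\cdot\xi$. Lemma \ref{holder} gives $\vr(K)\ge1$. So by \eqref{BS},
\begin{equation}\label{gn}
\int g^{-n}\le1 .
\end{equation}
Hence $\int g^{-\tau}\le1$, and $\int\Phi(g)\le\int h-1\le Cn^{-2}$. It follows that $\int|g-1|\le C/n$, and then $\int|\ell|\le C/n$. Since $\int|\ell|\ge c|z|/\sqrt n$, we conclude that
\begin{equation}\label{z}
|z|\le C/\sqrt n .
\end{equation}

\emph{Step 2. The deficit.} Define
\begin{gather*}
S(t)=\frac{t^{-n}-1}n-\frac{t^{-\tau}-1}\tau,\qquad
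D=\frac{g^{-\tau}-h^{-\tau}}\tau+\ell h^{-\tau-1},\\
P(t)=t^{-\tau-1}-(\tau+1)t^{-1}+\tau .
\end{gather*}
The quantity $(t^{-a}-1)/a$ increases with $a$. Comparing $n$ with $\tau+1$ gives $S(t)\ge c\min\{(t-1)^2,1\}$. By convexity, $P\ge0$ and $D\ge0$, and $D\ge c\ell^2$ wherever $h\le2$.

Put $\Theta=\int(S(g)+D)$. By \eqref{norm} and \eqref{gn}, $\Theta\le\int\ell h^{-\tau-1}$. Since $\int\ell=0$, and $\int\ell/h=0$ by \eqref{center},
\begin{equation}\label{theta}
\Theta\le\int\ell\,P(h)\le|z|\int P(h).
\end{equation}

\emph{Step 3. We show that $\int P(h)\le C\Theta$.} We have $P(1)=P'(1)=0$, so $P(t)\le C\min\{(t-1)^2,1\}$ for $t\ge1/4$. Furthermore,
\[
\min\{(h-1)^2,1\}\le C\,(S(g)+D).
\]
Where $h\le2$ this follows from $h-1=(g-1)-\ell$. Where $h>2$ it holds because $g>3/2$, by \eqref{z}. Thus $\int_{\{h\ge1/4\}}P(h)\le C\Theta$.

It remains to treat the case in which $h(\xi_0)<1/4$ for some $\xi_0$. Let $\alpha=|\{h\le1/2\}|$. The body $K^*$ contains $4\xi_0$. It also contains the set
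\[
A_0=\{\rho\xi:\ 0\le\rho\le1/2,\ h(\xi)\le2\},
\]
whose volume is at least $2^{-n-1}\omega_n$. By convexity, $K^*\supset3\xi_0+\frac14A_0$. The latter set lies in the shell $2\le|y|\le4$, so $h\le1/2$ in the direction of each of its points. Comparing volumes gives $4^n\alpha\ge\frac12\,8^{-n}$, and so $\alpha\ge64^{-n}$.

On $\{h\le1/2\}$ we have $g\le3/5$ by \eqref{z}. Since $S$ decreases on $(0,1]$, there $S(g)\ge S(3/5)\ge(3/2)^n$. Hence $\Theta\ge(3/2)^n\alpha$. Now $P(t)\le t^{-\tau-1}$ for $t\le1$, so H\"older's inequality and \eqref{norm} give
\[
\int_{\{h<1/4\}}P(h)\le C\alpha^{19/20}\le C\,64^{n/20}\alpha\le C\Theta ,
\]
because $64^{1/20}<3/2$.

\emph{Step 4. Conclusion.} By \eqref{z}, \eqref{theta} and Step 3, $\Theta\le Cn^{-1/2}\Theta$. For large $n$ this forces $\Theta=0$. Then $S(g)=0$ gives $g\equiv1$, and $D=0$ gives $h=g$. Therefore $K=B$.
\end{proof}

\section{\bf Open problem}

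Condition (S) is used in the proof of Theorem \ref{T1} only to make the mean vectors in Lemma \ref{key} vanish for all $\delta$ at once. Theorem \ref{T3} suggests that it is not needed.

\vskip 8pt\noindent{\bf Problem.} \emph{Suppose $n\ge3$ and $2-n<p<1$. Is every $K\in\Ko$ with uniform $\mu_{p,2}(K,\cdot)$ a ball centered at the origin? For $\p\ne2$, which exponent takes the place of $2-n$?}

\begin{thebibliography}{99}

\bibitem{AGHLV} M. Akman, J. Gong, J. Hineman, J. Lewis, A. Vogel, \emph{The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity}, Mem. Amer. Math. Soc. 275 (2022), no. 1348.

\bibitem{Andrews} B. Andrews, \emph{Gauss curvature flow: the fate of the rolling stones}, Invent. Math. 138 (1999), 151--161.

\bibitem{BM} C. Bandle, M. Marcus, \emph{Radial averaging transformations and generalized capacities}, Math. Z. 145 (1975), 11--17.

\bibitem{Borell} C. Borell, \emph{Capacitary inequalities of the Brunn--Minkowski type}, Math. Ann. 263 (1983), 179--184.

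\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013), 831--852.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

\bibitem{CJL} L. Caffarelli, D. Jerison, E. Lieb, \emph{On the case of equality in the Brunn--Minkowski inequality for capacity}, Adv. Math. 117 (1996), 193--207.

\bibitem{CNSXYZ} A. Colesanti, K. Nystr\"om, P. Salani, J. Xiao, D. Yang, G. Zhang, \emph{The Hadamard variational formula and the Minkowski problem for $p$-capacity}, Adv. Math. 285 (2015), 1511--1588.

\bibitem{CS} A. Colesanti, P. Salani, \emph{The Brunn--Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. 327 (2003), 459--479.

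\bibitem{CF} G. Crasta, I. Fragal\`a, \emph{Variational worn stones}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{Firey} W. J. Firey, \emph{Shapes of worn stones}, Mathematika 21 (1974), 1--11.

\bibitem{GN} P. Guan, L. Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. 19 (2017), 3735--3761.

\bibitem{Hu} J. Hu, \emph{The $L_p$-Brunn--Minkowski inequalities for variational functionals with $0\le p<1$}, arXiv:2409.20269.

\bibitem{IM} M. N. Ivaki, E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023), 109350.

\bibitem{Jerison} D. Jerison, \emph{A Minkowski problem for electrostatic capacity}, Acta Math. 176 (1996), 1--47.

\bibitem{KL} D. Khavinson, E. Lundberg, \emph{A tale of ellipsoids in potential theory}, Notices Amer. Math. Soc. 61 (2014), 148--156.

\bibitem{KM} A. V. Kolesnikov, E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022), no. 1360.

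\bibitem{Lewis} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Ration. Mech. Anal. 66 (1977), 201--224.

\bibitem{LLS} Y. Liu, X. Lu, Q. Sun, \emph{A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{LS} M. Longinetti, P. Salani, \emph{On the Hessian matrix and Minkowski addition of quasiconvex functions}, J. Math. Pures Appl. 88 (2007), 276--292.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{OpenAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 2026.

\bibitem{PV} G. Paouris, P. Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Ann. Probab. 46 (2018), 1441--1454.

\bibitem{Saroglou} C. Saroglou, \emph{On a non-homogeneous version of a problem of Firey}, Math. Ann. 382 (2022), 1059--1090.

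\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{XX} G. Xiong, J. Xiong, \emph{The logarithmic capacitary Minkowski problem for polytopes}, Acta Math. Sin. (Engl. Ser.) 38 (2022), 406--418.

\bibitem{XXX} G. Xiong, J. Xiong, L. Xu, \emph{The $L_p$ capacitary Minkowski problem for polytopes}, J. Funct. Anal. 277 (2019), 3131--3155.

\bibitem{ZX} D. Zou, G. Xiong, \emph{The $L_p$ Minkowski problem for the electrostatic $\mathfrak p$-capacity}, J. Differential Geom. 116 (2020), 555--596; arXiv:1702.08120.

\end{thebibliography}

\end{document}
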